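\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\E{\mathsf E}
\def\R{\mathbb R}
\def\d{\mathrm d}
\def\cH{\mathcal H}
\def\oH{\overline{\mathcal H}}
\def\uH{\underline{\mathcal H}}
\def\bH{\mathbf H}
\def\cP{\mathcal P}
\def\cA{\mathcal A}
\def\cU{\mathcal U}
\def\la{\langle}
\def\ra{\rangle}
\title{Mean Field Games in Hilbert Spaces without Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Mean Field Games (MFG) system in a separable Hilbert space, driven by an arbitrary $C_0$-semigroup and by an additive noise which may be degenerate or absent. For convex Hamiltonians and Lipschitz, semiconcave data satisfying a compactness condition, we prove that a solution exists for every horizon and every initial law with a finite first moment. We assume neither smoothing of the Ornstein--Uhlenbeck semigroup nor differentiability of the value function. The main tool is an exact chain rule for semiconcave mild solutions of the Hamilton--Jacobi--Bellman equation. When smoothing is available, convexity and semiconcavity can be dropped, and the result contains the theorem of Federico, Gozzi and \'Swi\k{e}ch. Uniqueness is proved under Lasry--Lions monotonicity conditions.
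\end{abstract}
\maketitle

\section{Introduction}

Let $H,U,\Xi$ be real separable Hilbert spaces, let $T>0$, and let $\cP_1(H)$ be the set of probability measures on $H$ with a finite first moment. The subject of this paper is the following system of a Hamilton--Jacobi--Bellman (HJB) and a Fokker--Planck (FP) equation, for $v:[0,T]\times H\to\R$ and $m:[0,T]\to\cP_1(H)$:
\begin{align}
&-\partial_tv-Lv+\cH(x,B^*Dv,m(t))=0,&& v(T,\cdot)=G(\cdot,m(T)),\tag{HJB}\label{HJB}\\
&\partial_tm-L^*m-\operatorname{div}\big(B\cH_p(x,B^*Dv,m(t))\,m\big)=0,&& m(0)=m_0.\tag{FP}\label{FP}
\end{align}
Here
\begin{enumerate}[(i)]
\item $L\phi(x)=\la Ax,D\phi(x)\ra+\frac12\operatorname{Tr}[\Sigma\Sigma^*D^2\phi(x)]$, where $A$ generates a $C_0$-semigroup on $H$;
\item $B:U\to H$ and $\Sigma:\Xi\to H$ are bounded linear operators;
\item $m_0\in\cP_1(H)$, $G:H\times\cP_1(H)\to\R$ and $\cH:H\times U\times\cP_1(H)\to\R$, and $\cH_p$ is the G\^ateaux gradient of $\cH$ in its second variable, which is always assumed to exist.
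\end{enumerate}

MFG systems were introduced in \cite{HMC,LL}; see \cite{CP} for the finite dimensional theory. In Hilbert spaces most of the literature is linear-quadratic, for instance \cite{FZ,FGG,LF}. We know of two nonlinear results. Federico, Gozzi and \'Swi\k{e}ch \cite[Theorems 5.6 and 6.2]{Source} proved existence, and uniqueness under monotonicity, in the following setting: $B=\Sigma=I$, $A$ is negative and self-adjoint with $(-A)^{-1+\delta}$ of trace class, $m_0$ has a fourth moment, and $\cH,\cH_p$ are Lipschitz in $(p,\mu)$. They named general noises, first order systems, and first order operators $A$ as directions left open. \'Swi\k{e}ch and Wessels \cite{SW} then used viscosity solutions to treat degenerate, state dependent noise, for maximal dissipative $A$ and data which are regular in a compact weaker norm. Their theorem is conditional: their hypothesis (A6) requires the solutions of \eqref{HJB} to be $C^{1,1}$ in that norm. This holds in some situations, but it fails as soon as the value function develops a kink, which can happen for smooth data on the real line (Example \ref{ex:kink}).

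We prove existence (Theorem \ref{th:ex}) and uniqueness (Theorem \ref{th:un}) under either of two sets of hypotheses. Both concern the data only, and both allow any $T$ and any $m_0\in\cP_1(H)$.

The main one is the \emph{degenerate case}, Assumption \ref{D}. The generator $A$ is arbitrary and $\Sigma$ may be zero. The Hamiltonian is convex in $p$, with no restriction on its rate of growth. The costs are Lipschitz and semiconcave in $Cx$, where $C$ is a bounded operator such that $Ce^{tA}B$ is compact and norm continuous for $t>0$. It is enough that one of $B$, $C$, $e^{tA}$ be compact, and the condition cannot be removed (Example \ref{ex:no}). This covers first order systems, distributed delays and vintage capital. For additive noise, it allows one to replace (A6) of \cite{SW} by convexity of $\cH$ in $p$ and semiconvexity in $x$.

In the \emph{smoothing case}, Assumption \ref{S}, the data are merely continuous and existence needs no convexity. This case contains the theorems of \cite{Source}. It removes self-adjointness, the spectral condition, the restriction $B=\Sigma=I$, the fourth moment, and the Lipschitz conditions on $\cH_p$ and in $\mu$.

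We do not treat state dependent $\Sigma$, so our results do not contain those of \cite{SW}. Nor do we treat unbounded $B$.

The obstacle in the degenerate case is that $v$ is not differentiable, the linear FP equation may have many solutions, and $H$ has no Lebesgue measure. We keep the mild formulation of \eqref{HJB}, but read the Hamiltonian as its maximum over $\partial_Bv$, the image under $B^*$ of the superdifferential of $v$. We then show that along every process $\d X=(AX+Bu)\d t+\Sigma\,\d W$ with bounded $u$,
\[
\frac{\d}{\d t}\E\,v(t,X_t)=\E\max_{p\in\partial_Bv(t,X_t)}\big\{\cH(X_t,p,m(t))+\la p,u_t\ra\big\}.
\]
This identity identifies the equilibrium drift and justifies the Lasry--Lions computation. Together with the well-posedness of \eqref{HJB} in this form, it is the main new ingredient.

Several other ingredients are borrowed. Semiconcavity as a uniqueness criterion goes back to Douglis and Kruzhkov, and differentiability along optimal trajectories is classical; see \cite{CS}. Finite dimensional degenerate MFG with semiconcave value functions are studied in \cite{LL,CP,CSS}, and semi-Lagrangian schemes for them in \cite{CaS}. The fixed point on laws of controls follows Lacker \cite{La}. The superposition principle is due to Ambrosio, Figalli and Trevisan \cite{Tr}; see \cite{Di} for a restricted Hilbert space version. In the smoothing case, the treatment of \eqref{HJB} is that of \cite[Ch.~4]{FGS}, and the chain rule is close to the Dynkin formula of \cite{FG}.

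Section \ref{s2} fixes the notation and the assumptions. Sections \ref{s3} and \ref{s4} deal with the FP and HJB equations separately. Existence for the system is proved in Section \ref{s5} and uniqueness in Section \ref{s6}. Section \ref{s7} contains examples.

\section{Preliminaries and Assumptions}\label{s2}

\subsection{Notation and the reference SDE}
We endow $\cP_1(H)$ with the Wasserstein distance $\mathbf d_1$ and set $\mathcal S=C([0,T];\cP_1(H))$. For $m\in\mathcal S$ we write $\bar m=m(t,\d x)\d t$. We fix an orthonormal basis of $U$ and let $\Pi_n$ be the projection onto the span of its first $n$ vectors. The constant $c$ may change from line to line.

Throughout the paper, $Q_t=\int_0^te^{rA}\Sigma\Sigma^*e^{rA^*}\d r$ is of trace class for $t\le T$. The Ornstein--Uhlenbeck semigroup is $R_t\phi(x)=\int\phi(e^{tA}x+y)\,\mathcal N(0,Q_t)(\d y)$.

A \emph{controlled process on $[s,T]$} is given by a complete filtered probability space, a cylindrical Wiener process $W$ in $\Xi$, an integrable $\mathcal F_s$-measurable $X_s$, a bounded progressively measurable $U$-valued control $u$, and a progressively measurable version of
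\begin{equation}\label{SDE}
X_t=e^{(t-s)A}X_s+\int_s^te^{(t-r)A}Bu_r\,\d r+\int_s^te^{(t-r)A}\Sigma\,\d W_r .
\end{equation}
It is continuous in $L^1(\Omega;H)$. Let $(Y^t_r)_{r\ge t}$ be the process which starts from $X_t$ at time $t$, with the same noise and zero control. Then $\E\phi(Y^t_r)=\E R_{r-t}\phi(X_t)$ and $|X_r-Y_r^t|\le c(r-t)$. Almost every $t$ is a Lebesgue point of $r\mapsto u_r\in L^1(\Omega;U)$, and at such a point
\begin{equation}\label{leb}
X_{t+h}-Y^t_{t+h}=hBu_t+o(h),\qquad X_t-Y^{t-h}_t=hBu_t+o(h)\quad\text{in }L^1(\Omega;H).
\end{equation}
We also use the following consequence of Fatou's lemma. Suppose that $\Phi(t,x,\omega)$ is measurable, upper semicontinuous in $(t,x)$, and bounded by $c(1+|x|)$. If $t_n\to t$ and $\xi_n\to\xi$ in $L^1$, then
\begin{equation}\label{fatou}
\limsup_n\E\,\Phi(t_n,\xi_n,\cdot)\le\E\,\Phi(t,\xi,\cdot).
\end{equation}

\subsection{Assumptions on $\cH$ and $G$}

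\begin{assumption}[Degenerate case]\label{D}
$\cH$ is convex in $p$. There are $C\in\mathcal L(H)$ and constants $c_0$, $c_M$ $(M>0)$ such that the following hold for all $x,y\in H$, $p\in U$, $\mu\in\cP_1(H)$.
\begin{enumerate}[(i)]
\item The map $t\mapsto Ce^{tA}B$ is norm continuous on $(0,T]$, and its values are compact operators.
\item $|\cH(x+y,p,\mu)-\cH(x,p,\mu)|\le c_0(1+|p|)|Cy|$, and
\[
|G(x+y,\mu)-G(x,\mu)|\le c_0|Cy|,\qquad G(x+y,\mu)+G(x-y,\mu)-2G(x,\mu)\le c_0|Cy|^2.
\]
\item If $|p|\le M$, then $|\cH_p(x,p,\mu)|\le c_M$, $|\cH_p(x+y,p,\mu)-\cH_p(x,p,\mu)|\le c_M|Cy|$, and
\[
\cH(x+y,p,\mu)+\cH(x-y,p,\mu)-2\cH(x,p,\mu)\ge-c_M|Cy|^2 .
\]
\item If the $\mu_n$ have bounded first moments and $\mathbf d_1(C_\#\mu_n,C_\#\mu)\to0$, then $G(x,\mu_n)\to G(x,\mu)$, and $\cH(x,\cdot,\mu_n)\to\cH(x,\cdot,\mu)$ uniformly on bounded sets.
\end{enumerate}
\end{assumption}

\begin{assumption}[Smoothing case]\label{S}\leavevmode
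\begin{enumerate}[(i)]
\item For $t\in(0,T]$, $e^{tA}B(U)\subset Q_t^{1/2}(H)$, and $\Gamma_t=Q_t^{-1/2}e^{tA}B$ satisfies $\|\Gamma_t\|\le ct^{-\gamma}$ for some $\gamma\in(0,1)$.
\item $\cH,\cH_p,G$ are continuous and $\cH_p$ is bounded. The functions $\cH(\cdot,0,\cdot)$ and $G$ are bounded on $H\times\mathcal K$ for each compact $\mathcal K\subset\cP_1(H)$.
\end{enumerate}
In this case we set $C=I$.
\end{assumption}

\begin{remark}
If $B=\Sigma=I$, Assumption \ref{S}(i) holds with $\gamma=1/2$ for every $A$, because the control $r\mapsto-e^{rA}x/t$ steers $x$ to $0$ in time $t$. So the hypotheses of \cite{Source} imply Assumption \ref{S}. Those of \cite[(A1)--(A5)]{SW} with constant noise imply Assumption \ref{D}, except for convexity and the last inequality in (iii).
\end{remark}

Assumption \ref{D}(i) holds if $B$ or $C$ is compact. It also holds if $e^{tA}B$ is compact for all $t>0$, as one sees by writing $e^{tA}B=e^{(t-t_0)A}e^{t_0A}B$. In particular it holds in the smoothing case, where $e^{tA}B=Q_t^{1/2}\Gamma_t$. Hence in both cases
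\begin{equation}\label{kappa}
\sup_{\eta\le t\le T}\|Ce^{tA}B(I-\Pi_n)\|\to0\quad\forall\eta>0,\qquad
\kappa_n:=\int_0^T\|Ce^{tA}B(I-\Pi_n)\|\,\d t\to0 .
\end{equation}

\subsection{Spaces of value functions}
A Lipschitz function $\phi:H\to\R$ is \emph{semiconcave} if $\phi(x+y)+\phi(x-y)-2\phi(x)\le K|y|^2$ for some $K$ and all $x,y$. Its superdifferential
\[
\partial\phi(x)=\{q\in H:\ \phi(x+y)\le\phi(x)+\la q,y\ra+\tfrac K2|y|^2\ \ \forall y\}
\]
is nonempty, convex, weakly compact, and bounded by the Lipschitz constant. We set $\partial_B\phi=B^*\partial\phi$. For any function $\phi$, we write $D^B\phi(x)$ for the G\^ateaux gradient at $0$ of $k\mapsto\phi(x+Bk)$, when it exists. For semiconcave $\phi$ it exists exactly when $\partial_B\phi(x)$ is a singleton.

In the degenerate case, $\mathcal V$ is the set of continuous $v:[0,T]\times H\to\R$ such that
\begin{itemize}
\item $v(t,\cdot)$ is Lipschitz and semiconcave, uniformly in $t$;
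\item $\bigcup_{t\le\tau,\,x\in H}\partial_Bv(t,x)$ is relatively compact in $U$ for every $\tau<T$.
\end{itemize}
The second condition is automatic if $B$ is compact. The graph of $\partial v$ is sequentially closed for strong convergence in $(t,x)$ and weak convergence in $q$. Therefore $\partial_Bv$ is compact valued and upper semicontinuous on $[0,T)\times H$, and the maximum of a continuous function over $\partial_Bv(t,x)$ is upper semicontinuous. Borel selections of $\partial v$ and $\partial_Bv$, and measurable maximizers, exist by \cite[Theorems 18.13 and 18.19]{AB}.

In the smoothing case, $\mathcal V$ is the set of $v\in C_b([0,T]\times H)$ such that $(T-t)^\gamma D^Bv$ exists and is bounded and continuous on $[0,T)\times H$. We then set $\partial_Bv=\{D^Bv\}$.

\begin{lemma}\label{null}
Let $\phi$ be Lipschitz and semiconcave, and let $W'$ be a cylindrical Wiener process in $U$. For $\delta>0$ and $t>s$ set $N=\delta\int_s^te^{(t-r)A}B\Pi_n\d W'_r$. If $\xi$ is independent of $N$, then $\Pi_n\partial_B\phi(\xi+N)$ is a.s.\ a singleton.
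\end{lemma}
\begin{proof}
Let $Q$ be the covariance of $N$ and let $y=Qz\ne0$. Then $N=N'+gy$, where $g=\la N,z\ra/\la Qz,z\ra$ is a nondegenerate Gaussian variable independent of $N'$. A semiconcave function of one variable is differentiable outside a countable set. So, a.s., $\la q,y\ra$ takes the same value for all $q\in\partial\phi(\xi+N)$. By separability this holds a.s.\ for all $y\in\overline{Q(H)}$ at once. Finally, $Qz=0$ forces $\Pi_nB^*z=0$, so $\overline{Q(H)}\supset B\Pi_n(U)$.
\end{proof}

\section{The Fokker--Planck Equation: Weak Solutions}\label{s3}

Let $w:[0,T]\times H\to U$ be bounded and Borel. We consider the linear equation
\begin{equation}\label{LFP}
\partial_tm-L^*m+\operatorname{div}(Bw\,m)=0,\qquad m(0)=m_0 .
\end{equation}

\begin{definition}
A flow $m\in\mathcal S$ is a \emph{weak solution} of \eqref{LFP} if
\[
\int\varphi\,\d m(t)-\int\varphi\,\d m_0=\int_0^t\!\!\int\Big[\la x,A^*D\varphi\ra+\tfrac12\operatorname{Tr}[\Sigma\Sigma^*D^2\varphi]+\la Bw,D\varphi\ra\Big]\d\bar m
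\]
for all $t\in[0,T]$ and all $\varphi(x)=\phi(\la x,\xi_1\ra,\dots,\la x,\xi_n\ra)$ with $\phi\in C^2_b(\R^n)$ and $\xi_i\in D(A^*)$.
\end{definition}

\begin{proposition}\label{sup}
A flow $m$ is a weak solution of \eqref{LFP} if and only if it is the flow of laws of a controlled process on $[0,T]$ with $X_0\sim m_0$ and $u_t=w(t,X_t)$ a.e.
\end{proposition}
\begin{proof}
The mild equation \eqref{SDE} is equivalent to its weak form, obtained by testing with $\xi\in D(A^*)$; see \cite[Theorems 5.4 and 6.5]{DPZ}. So sufficiency follows from It\^o's formula.

For necessity we use \cite[Theorem 2.5]{Tr}. It states that a narrowly continuous probability solution of an FP equation in $\R^n$, whose coefficients are integrable against it, is the flow of marginals of a solution of the corresponding martingale problem.

Choose an orthonormal basis $(\xi_k)\subset D(A^*)$ which spans a core of $A^*$, and identify $H$ with $\ell^2\subset\R^\infty$. Set
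\[
\beta_k=\la x,A^*\xi_k\ra+\la Bw,\xi_k\ra\in L^1(\bar m),\qquad a_{jk}=\la\Sigma^*\xi_j,\Sigma^*\xi_k\ra .
\]
Let $\beta_k^n$ be the conditional expectation of $\beta_k$ given $(t,x_1,\dots,x_n)$. The projection of $m$ to $\R^n$ solves the FP equation with coefficients $(\beta^n_k)_{k\le n}$ and $(a_{jk})_{j,k\le n}$. So it is the flow of laws of a continuous process $Z^n$ such that
\[
M^n_k(t)=Z^n_k(t)-Z^n_k(0)-\int_0^t\beta^n_k(r,Z^n(r))\,\d r,\qquad k\le n,
\]
is a Brownian motion with covariance $a$ in the filtration of $Z^n$. Put $Z^n_k=M^n_k=0$ for $k>n$.

For fixed $k$, the processes $\beta^n_k(r,Z^n(r))$ are uniformly integrable on $[0,T]\times\Omega$. Hence $(Z^n)$ is tight in $C([0,T];\R^\infty)$. A subsequential limit in law $Z$ has marginals $m(t)$. Let $\beta$ be bounded and continuous and depend on $t$ and finitely many coordinates. For large $n$,
\[
\E\int_0^T|\beta^n_k-\beta|(r,Z^n(r))\,\d r\le\|\beta_k-\beta\|_{L^1(\bar m)}=\E\int_0^T|\beta_k-\beta|(r,Z(r))\,\d r .
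\]
Such $\beta$ are dense in $L^1(\bar m)$. It follows that $(Z^n,M^n)\to(Z,M)$ in law, where $M_k=Z_k-Z_k(0)-\int_0^\cdot\beta_k(r,Z(r))\d r$. Thus $M$ is a Brownian motion with covariance $a$ in the filtration of $Z$.

After adding an independent noise on the orthogonal complement of the vectors $\Sigma^*\xi_k$, we can write $M_k=\la W,\Sigma^*\xi_k\ra$ for a cylindrical Wiener process $W$. Then $X_t=Z(t)\mathbf 1_{\{Z(t)\in H\}}$ satisfies the weak form of \eqref{SDE} on a core of $A^*$, and hence on $D(A^*)$.
\end{proof}

By Proposition \ref{sup} and Dynkin's formula, in the setting of \cite{Source} our weak solutions are the same as those defined there.

\begin{lemma}\label{smooth}
Let Assumption \ref{S}(i) hold, let $\phi$ be bounded and Borel, and let $t\in(0,T]$.
\begin{enumerate}[(i)]
\item $D^BR_t\phi$ exists and $|D^BR_t\phi(x)|\le ct^{-\gamma}(R_t\phi^2(x))^{1/2}$.
\item Suppose the $\phi_n$ are uniformly bounded and $\phi_n(y_n)\to\phi(y)$ whenever $y_n\to y$. Then $D^BR_{t_n}\phi_n(x_n)\to D^BR_t\phi(x)$ whenever $(t_n,x_n)\to(t,x)$.
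\item For every controlled process on $[s,T]$ with $s<t$,
\begin{equation}\label{duh}
\E\phi(X_t)=\E R_{t-s}\phi(X_s)+\E\int_s^t\la u_r,D^BR_{t-r}\phi(X_r)\ra\,\d r .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The Cameron--Martin formula gives
\[
\la D^BR_t\phi(x),k\ra=\int\phi(e^{tA}x+y)\la\Gamma_tk,Q_t^{-1/2}y\ra\,\mathcal N(0,Q_t)(\d y),
\]
and (i) follows from the Cauchy--Schwarz inequality.

For (ii), write $R_{t_n}\phi_n=R_{t/2}\psi_n$. The functions $\psi_n=R_{t_n-t/2}\phi_n$ converge to $R_{t/2}\phi$ in the same sense as the $\phi_n$ converge to $\phi$. Apply the formula at the fixed time $t/2$, the Cauchy--Schwarz inequality, and dominated convergence.

For $\phi=e^{i\la\xi,\cdot\ra}$, \eqref{duh} is It\^o's formula for the scalar It\^o process $r\mapsto\la\xi,e^{(t-r)A}X_r\ra$. By (i), \eqref{duh} is preserved under bounded pointwise limits. The monotone class theorem gives (iii).
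\end{proof}

\begin{proposition}\label{FPun}
Equation \eqref{LFP} has at most one weak solution in each of the following cases: Assumption \ref{S}(i) holds; $B(U)\subset\Sigma(\Xi)$; $w(t,\cdot)$ is Lipschitz uniformly in $t$.
\end{proposition}
\begin{proof}
Represent solutions by Proposition \ref{sup}. In the first case, \eqref{duh} shows that the total variation distance $d(t)$ between two solutions satisfies $d(t)\le c\int_0^t(t-r)^{-\gamma}d(r)\d r$. Hence $d=0$.

In the second case $B=\Sigma B_0$ with $B_0$ bounded. After a Girsanov change of measure, $X$ is an Ornstein--Uhlenbeck process driven by $\tilde W=W+\int_0^\cdot B_0w(r,X_r)\d r$. The density of the original measure is a fixed functional of $(X_0,\tilde W)$, so the law of $X_t$ is determined.

In the third case, $X$ is the limit of the Picard iterates, which are fixed functionals of $(X_0,W)$.
\end{proof}

\section{The HJB Equation: Mild Solutions}\label{s4}

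We fix $m\in\mathcal S$ and abbreviate $\cH(t,x,p)=\cH(x,p,m(t))$ and $G=G(\cdot,m(T))$. For $v\in\mathcal V$, $t<T$ and $u\in U$, set
\[
\bH(t,x,u)=\max_{p\in\partial_Bv(t,x)}\{\cH(t,x,p)+\la p,u\ra\},\qquad\oH(t,x)=\bH(t,x,0).
\]

\begin{definition}
A \emph{mild solution} of \eqref{HJB} is a function $v\in\mathcal V$ such that
\[
v(t,x)=R_{T-t}G(x)-\int_t^TR_{r-t}[\oH(r,\cdot)](x)\,\d r\qquad\forall(t,x)\in[0,T]\times H .
\]
\end{definition}

For differentiable $v$ this is the usual formula, as in \cite{Source}. In the degenerate case we also use the truncated Lagrangian
\[
\ell_M(t,x,u)=\sup_{|p|\le M}\{-\la p,u\ra-\cH(t,x,p)\}.
\]
It is continuous, Lipschitz in $u$, and $c_0(1+M)$-Lipschitz with respect to $|Cx|$. By convexity,
\begin{equation}\label{fen}
|p|\le M,\quad u=-\cH_p(t,x,p)\quad\Longrightarrow\quad\ell_M(t,x,u)=-\la p,u\ra-\cH(t,x,p).
\end{equation}

\begin{theorem}\label{th:HJB}
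Let Assumption \ref{D} or \ref{S} hold.
\begin{enumerate}[(i)]
\item Equation \eqref{HJB} has a unique mild solution $v$.
\item For every controlled process on $[s,T]$,
\begin{equation}\label{chain}
\E\,G(X_T)-\E\,v(s,X_s)=\E\int_s^T\bH(t,X_t,u_t)\,\d t .
\end{equation}
\item In the degenerate case, $\partial_Bv$ is bounded by a constant $M_0$ independent of $m$. For $M>\sup|\partial_Bv|$ and $\nu\in\cP_1(H)$,
\begin{equation}\label{value}
\int v(s,\cdot)\,\d\nu=\inf\E\Big[\int_s^T\ell_M(t,X_t,u_t)\,\d t+G(X_T)\Big],
\end{equation}
where the infimum is over the controlled processes with $X_s\sim\nu$ and $|u|\le c_M$.
\item In the smoothing case, suppose $m=m^P\in\mathcal S$ depends continuously on a parameter $P$ in a compact metric space. Then $D^Bv$ is jointly continuous in $(t,x,P)$ for $t<T$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{The smoothing case}
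Mild solutions correspond, through $z=D^Bv$, to solutions of
\begin{equation}\label{z}
z(t,x)=D^BR_{T-t}G(x)-\int_t^TD^BR_{r-t}[\cH(r,\cdot,z(r,\cdot))](x)\,\d r .
\end{equation}
Consider the continuous functions $z(t,x,P)$, $t<T$, with finite norm $\sup e^{-\beta(T-t)}(T-t)^\gamma|z|$. The right side of \eqref{z} preserves this Banach space: substitute $r=t+\lambda(T-t)$ and use Lemma \ref{smooth}(i),(ii) with dominated convergence. Its Lipschitz constant is at most
\[
c\sup_{0<\theta\le T}\theta^{1-\gamma}\int_0^1\lambda^{-\gamma}(1-\lambda)^{-\gamma}e^{-\beta\theta\lambda}\d\lambda,
\]
which tends to $0$ as $\beta\to\infty$. The contraction principle gives (i) and (iv).

To obtain (ii), apply \eqref{duh} to $G$ at time $T$ and to $\oH(t,\cdot)$ at time $t$. Integrate the second identity in $t$ and subtract it from the first. By Fubini's theorem and \eqref{z}, the result is \eqref{chain}.

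\subsection{The degenerate case: the chain rule}
From now on Assumption \ref{D} holds. For $v\in\mathcal V$ set
\[
\uH(t,x)=\min_{p\in\partial_Bv(t,x)}\cH(t,x,p),\qquad S(t,x,u)=\max_{p\in\partial_Bv(t,x)}\la p,u\ra .
\]
The functions $\bH,\oH,-\uH,S$ are upper semicontinuous. In this subsection and the next we assume only that $v\in\mathcal V$, $v(T,\cdot)=G$, and
\begin{equation}\label{env}
\int_s^tR_{r-s}\uH(r,\cdot)\,\d r\le R_{t-s}v(t,\cdot)-v(s,\cdot)\le\int_s^tR_{r-s}\oH(r,\cdot)\,\d r\qquad(0\le s\le t\le T).
\end{equation}
Every mild solution satisfies this. We fix $M>\sup|\partial_Bv|$ and write $\ell=\ell_M$.

\begin{lemma}\label{lower}
For every controlled process, $\theta(t)=\E v(t,X_t)$ is Lipschitz and $\theta'(t)\ge\E\,\bH(t,X_t,u_t)$ for a.e.\ $t$.
\end{lemma}
\begin{proof}
We have
\[
\theta(t)-\theta(t-h)=\E\big[v(t,X_t)-v(t,Y_t^{t-h})\big]+\E\big[R_hv(t,\cdot)-v(t-h,\cdot)\big](X_{t-h}).
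\]
Both terms are $O(h)$, so $\theta$ is Lipschitz. Let $t\in(s,T)$ be a Lebesgue point of $u$ at which $\theta$ is differentiable.

\emph{Step 1.} By \eqref{leb}, the Lipschitz property and semiconcavity, the first term is at least $h\,\E S(t,X_t,u_t)-o(h)$. The definition of $\ell$ gives $\uH(r,y)\ge-\ell(r,y,u_t)-S(r,y,u_t)$ for all $r,y$. By \eqref{env} and \eqref{fatou}, the second term is therefore at least
\[
-\int_{t-h}^t\E(\ell+S)(r,Y^{t-h}_r,u_t)\,\d r\ge-h\,\E(\ell+S)(t,X_t,u_t)-o(h).
\]
Hence $\theta'(t)\ge-\E\ell(t,X_t,u_t)$. So every controlled process satisfies
\begin{equation}\label{sub}
\E v(t_2,X_{t_2})-\E v(t_1,X_{t_1})\ge-\E\int_{t_1}^{t_2}\ell(r,X_r,u_r)\,\d r\qquad(t_1\le t_2).
\end{equation}

\emph{Step 2.} Both $X_t$ and $u_t=\lim_hh^{-1}\int_{t-h}^tu_r\d r$ are $\mathcal F_{t-}$-measurable. Choose an $\mathcal F_{t-}$-measurable $p\in\partial_Bv(t,X_t)$ which attains the maximum in $\bH(t,X_t,u_t)$.

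Let $t_0<t$ and let $u'$ be bounded and $\mathcal F_{t_0}$-measurable. For $h<t-t_0$, let $X'$ start from $X_{t-h}$ at time $t-h$ with the constant control $u'$. By \eqref{sub},
\[
\E v(t,X'_t)-\theta(t-h)\ge-h\,\E\ell(t,X_t,u')-o(h).
\]
On the other hand, $X'_t=X_t+hB(u'-u_t)+o(h)$ in $L^1$. Semiconcavity gives
\[
\E v(t,X'_t)\le\theta(t)+h\,\E\la p,u'-u_t\ra+o(h).
\]
Combining the two inequalities,
\[
\theta'(t)\ge\E\big[-\ell(t,X_t,u')-\la p,u'\ra+\la p,u_t\ra\big].
\]
By martingale convergence this extends to every bounded $\mathcal F_{t-}$-measurable $u'$. Take $u'=-\cH_p(t,X_t,p)$ and use \eqref{fen}.
\end{proof}

For the opposite inequality we add a small noise, which keeps the process away from the kinks of $v$. Semiconcavity bounds the error that this introduces.

\begin{lemma}\label{upper}
Let $X$ be a controlled process on $[s,T]$. Suppose $(W,W')$ is a cylindrical Wiener process in $\Xi\times U$ for its filtration, and let $Z_t=X_t+\delta\int_s^te^{(t-r)A}B\Pi_n\d W'_r$. Then
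\[
\E\,G(Z_T)-\E\,v(s,Z_s)\le\int_s^T\E\big[\oH(t,Z_t)+S(t,Z_t,u_t)\big]\d t+c\delta^2n,
\]
where $c$ depends only on $v,A,B,T$.
\end{lemma}
\begin{proof}
Set $\theta(t)=\E v(t,Z_t)$. Here let $Y^t$ start from $Z_t$, with zero control and the noise $W$ only. Then $Z_{t+h}=Y^t_{t+h}+I_h+N_h$, where
\[
I_h=\int_t^{t+h}e^{(t+h-r)A}Bu_r\d r,\qquad N_h=\delta\int_t^{t+h}e^{(t+h-r)A}B\Pi_n\d W'_r .
\]
Let $q_h\in\partial v(t+h,Y^t_{t+h})$ be given by a Borel selection. It is independent of the centered variable $N_h$, and $\E|N_h|^2\le c\delta^2nh$. Semiconcavity and \eqref{env} give
\[
\theta(t+h)-\theta(t)\le\int_t^{t+h}\E\,\oH(r,Y^t_r)\,\d r+\E\la q_h,I_h\ra+K\,\E|I_h|^2+c\delta^2nh .
\]
In particular $\theta(t)-c't$ is nonincreasing for some $c'$. So $\theta$ is differentiable a.e.\ and $\theta(T)-\theta(s)\le\int_s^T\theta'$. At a Lebesgue point of $u$,
\[
\E\la q_h,I_h\ra\le h\,\E S(t+h,Y^t_{t+h},u_t)+o(h).
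\]
By \eqref{fatou}, $\theta'(t)\le\E[\oH(t,Z_t)+S(t,Z_t,u_t)]+c\delta^2n$ for a.e.\ $t$.
\end{proof}

We now prove \eqref{chain}. Set
\[
\varepsilon_n(t)=\sup\{|p-\Pi_np|:\ p\in\partial_Bv(r,x),\ r\le t,\ x\in H\}.
\]
Since $v\in\mathcal V$, dominated convergence gives $\int_0^T\varepsilon_n\to0$. In Lemma \ref{upper} take $W'$ independent of everything else, on an enlarged space. By Lemma \ref{null}, for $s<t<T$ the set $\partial_Bv(t,Z_t)$ has a.s.\ diameter at most $2\varepsilon_n(t)$. Hence
\[
\oH(t,Z_t)+S(t,Z_t,u_t)\le\bH(t,Z_t,u_t)+2|u_t|\varepsilon_n(t).
\]
Let $\delta\to0$, using \eqref{fatou}, and then $n\to\infty$. This gives ``$\le$'' in \eqref{chain}, and Lemma \ref{lower} gives ``$\ge$''.

Taking $u=0$ and $X_s=x$ in \eqref{chain}, we see that \emph{every $v\in\mathcal V$ with $v(T,\cdot)=G$ which satisfies \eqref{env} is a mild solution}.

\subsection{The degenerate case: representation and uniqueness}
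The inequality ``$\le$'' in \eqref{value} is \eqref{sub}. For the converse, let $p(t,x)$ be a Borel selection of $\partial_Bv$ and set $w(t,x)=-\cH_p(t,x,p(t,x))$, so that $|w|\le c_M$. Take $\xi\sim\nu$ and cylindrical Wiener processes $W,W''$, all independent, and set
\[
Z_t=e^{(t-s)A}\xi+\int_s^te^{(t-r)A}\Sigma\,\d W_r+\delta\int_s^te^{(t-r)A}B\Pi_n\d W''_r,\qquad u_t=w(t,Z_t).
\]
By Lemma \ref{null}, $\Pi_n\partial_Bv(t,Z_t)$ is a.s.\ a singleton for each $t>s$. Let $W'=W''-\delta^{-1}\int_s^\cdot\Pi_nu_r\d r$. By Girsanov's theorem there is an equivalent measure under which $(W,W')$ is a cylindrical Wiener process and $\xi\sim\nu$. Under this measure $Z$ has the form required in Lemma \ref{upper}, with control $\Pi_nu$. With $p_t=p(t,Z_t)$, \eqref{fen} gives, a.s.,
\[
\oH(t,Z_t)+S(t,Z_t,\Pi_nu_t)\le\cH(t,Z_t,p_t)+\la p_t,u_t\ra+3c_M\varepsilon_n(t)=-\ell(t,Z_t,u_t)+3c_M\varepsilon_n(t).
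\]
Let $X$ be the controlled process with $X_s=\xi$, control $u$ and noise $W$. Then $\E|C(X_t-Z_t)|\le c_M\kappa_n+c\delta\sqrt n$. Since $\ell$ and $G$ are Lipschitz with respect to $|Cx|$, Lemma \ref{upper} yields
\[
\E\Big[\int_s^T\ell(t,X_t,u_t)\d t+G(X_T)\Big]\le\int v(s,\cdot)\,\d\nu+c\Big(\int_0^T\varepsilon_n+\kappa_n+\delta\sqrt n+\delta^2n\Big).
\]
Letting $\delta\to0$ and then $n\to\infty$ proves \eqref{value}. Its right side does not involve $v$. Given two mild solutions, we choose $M$ large for both and $\nu=\delta_x$, and conclude that they coincide.

\subsection{The degenerate case: existence}
\emph{Step 1: the scheme.} Choose $\omega\ge0$ such that the seminorm $[y]=\sup_{r\ge0}e^{-\omega r}|Ce^{rA}y|$ satisfies $[y]\le c|y|$. Then $|Cy|\le[y]$ and $[e^{hA}y]\le e^{\omega h}[y]$. Set $\beta=\sup_{|k|\le1}[Bk]$, $h=T/n$ and $t_j=jh$. Define backwards
\[
L_n=c_0,\qquad M_j=1+\beta e^{\omega h}L_{j+1},\qquad L_j=e^{\omega h}L_{j+1}+hc_0(1+M_j).
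\]
These numbers are bounded by a constant $M_0$ independent of $n$ and $m$. Set $V_n=G$ and
\[
\psi_j=R_hV_{j+1},\qquad V_j(x)=\inf_{u\in U}\big\{h\,\ell_{M_j}(t_j,x,u)+\psi_j(x+hBu)\big\}.
\]
Suppose $V_{j+1}$ is $L_{j+1}$-Lipschitz for $[\cdot]$. Then $\psi_j$ is $e^{\omega h}L_{j+1}$-Lipschitz for $[\cdot]$, so $|\psi_j(x+Bk)-\psi_j(x)|\le(M_j-1)|k|$. Moreover
\[
\ell_{M_j}(t_j,x,u)-\ell_{M_j}(t_j,x,0)\ge M_j|u|-2M_0c_{M_0}.
\]
So the infimum is finite and may be restricted to $|u|\le2M_0c_{M_0}$. Using the same $u$ at $x$ and at $x+y$, we get
\begin{equation}\label{incr}
|V_j(x+y)-V_j(x)|\le hc_0(1+M_j)|Cy|+\sup_z|V_{j+1}(z+e^{hA}y)-V_{j+1}(z)|.
\end{equation}
By induction, every $V_j$ is $L_j$-Lipschitz for $[\cdot]$. Iterating \eqref{incr} also gives
\begin{equation}\label{comp}
|\psi_j(x+y)-\psi_j(x)|\le c\Big(\eta|y|+\sup_{\eta\le r\le T}|Ce^{rA}y|\Big)\qquad(0<\eta\le T-t_j).
\end{equation}

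\emph{Step 2: semiconcavity.} Fix $j$, drop $t_j$ from the notation, and write $\ell=\ell_{M_j}$ and $a=c_{M_0}$. If $|p\pm q|\le M_j$, convexity and Assumption \ref{D}(iii) give
\[
\cH(x+y,p+q)+\cH(x-y,p-q)\ge2\cH(x,p)-a|Cy|^2-2a|Cy||q| .
\]
For $k\in U$ we have
\[
\ell(x+y,u+k)+\ell(x-y,u-k)=\sup_{|p\pm q|\le M_j}\big\{-2\la p,u\ra-2\la q,k\ra-\cH(x+y,p+q)-\cH(x-y,p-q)\big\}.
\]
The expression in braces is concave in $(p,q)$. It is affine and weakly continuous in $k$ on the weakly compact ball $|k|\le a|Cy|$. By the minimax theorem \cite{Fan53}, the minimum over this ball commutes with the supremum. Hence some $k$ in the ball satisfies
\[
\ell(x+y,u+k)+\ell(x-y,u-k)\le2\ell(x,u)+a|Cy|^2 .
\]
Take $u$ nearly optimal at $x$, and use $u\pm k$ at $x\pm y$. Since $[y+hBk]\le(1+ha\beta)[y]$, induction gives $V_j(x+y)+V_j(x-y)-2V_j(x)\le K_j[y]^2$, where
\[
K_n=c_0,\qquad K_j=ha+e^{2\omega h}(1+ha\beta)^2K_{j+1}.
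\]
So the $V_j$ and $\psi_j$ are uniformly semiconcave.

\emph{Step 3: consistency.} Set $f_j=(\psi_j-V_j)/h$. We claim that
\begin{equation}\label{cons}
\cH(t_j,x,p)-ch\le f_j(x)\le\cH(t_j,x,p')+ch
\end{equation}
for some $p\in\partial_B\psi_j(x)$ and $p'\in\partial_B\psi_j(x')$ with $|x'-x|\le ch$. For the first inequality, take any such $p$, insert $u=-\cH_p(t_j,x,p)$ in the infimum, and use \eqref{fen} and semiconcavity. For the second, take a bounded $u$ which is optimal up to $h^2$, set $x'=x+hBu$, and take any $p'\in\partial_B\psi_j(x')$. Then
\[
\psi_j(x')\ge\psi_j(x)+h\la p',u\ra-ch^2,\qquad\ell_{M_j}(t_j,x,u)+\la p',u\ra\ge-\cH(t_j,x,p'),
\]
which proves the claim. In particular $|f_j(x)|\le c(1+|x|)$. By the definition of $f_j$,
\begin{equation}\label{disc}
R_{t_l-t_i}V_l-V_i=h\sum_{j=i}^{l-1}R_{t_j-t_i}f_j\qquad(i\le l).
\end{equation}

\emph{Step 4: the limit.} Let $v^n,\psi^n,f^n$ be the piecewise constant interpolations in time. The Lipschitz bound and \eqref{disc} give, for each $x$, a modulus of continuity for $t_j\mapsto V_j(x)$ which is independent of $n$. By a diagonal argument, there are a subsequence and a continuous $v$ such that $v^n(s_n,x_n)$ and $\psi^n(s_n,x_n)$ tend to $v(t,x)$ whenever $(s_n,x_n)\to(t,x)$. The function $v$ has terminal value $G$ and inherits the Lipschitz bound, the semiconcavity bound, and \eqref{comp}. In particular $\partial_Bv$ is bounded by $M_0$.

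Let $\tau<T$, and let $p$ belong to $\partial_B\psi^n(t,x)$ or to $\partial_Bv(t,x)$, with $t\le\tau$. Taking $y=B(I-\Pi_N)k$ in \eqref{comp} gives
\[
|p-\Pi_Np|\le c\Big(\eta+\sup_{\eta\le r\le T}\|Ce^{rA}B(I-\Pi_N)\|\Big)\qquad(0<\eta<T-\tau).
\]
By \eqref{kappa}, all these $p$ lie in one compact set. Thus $v\in\mathcal V$.

Let $(s_n,x_n)\to(t,x)$ with $t<T$. By uniform semiconcavity, weak cluster points of supergradients of $\psi^n$ at $(s_n,x_n)$ belong to $\partial v(t,x)$. Their images under $B^*$ converge strongly, by the compactness just proved. So \eqref{cons} gives
\[
\uH(t,x)\le\liminf_nf^n(s_n,x_n)\le\limsup_nf^n(s_n,x_n)\le\oH(t,x).
\]
Fatou's lemma, in the form \eqref{fatou}, now turns \eqref{disc} into \eqref{env}. Hence $v$ is a mild solution, and Theorem \ref{th:HJB} is proved.\qed

\section{The MFG System: Existence of Solutions}\label{s5}

Fix $\rho>0$ and let $\cU=\{u\in L^2(0,T;U):|u|\le\rho\text{ a.e.}\}$. With the weak topology, $\cU$ is compact and metrizable. Let $\mathbb W$ be the law of $(X_0,W)$ on $\Omega_0=H\times C([0,T];\R^\infty)$, where $X_0\sim m_0$ is independent of $W$.

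Let $\cA$ be the set of probability measures on $\Omega_0\times\cU$ with first marginal $\mathbb W$ under which, for every $t$, the increments of $W$ after $t$ are independent of $(X_0,W_{\cdot\wedge t},u\mathbf 1_{[0,t]})$. The law of these increments is fixed, so the conditions are linear and closed. The measures are also tight. Hence $\cA$ is convex and compact for weak convergence.

The elements of $\cA$ are exactly the laws of $(X_0,W,u)$ for controlled processes with $X_0\sim m_0$ and $|u|\le\rho$. (A progressively measurable version of $u$ is obtained from left averages.) On $\Omega_0\times\cU$ we have
\[
X_t=Y_t(\omega_0)+\Lambda_tu,\qquad\Lambda_tu=\int_0^te^{(t-r)A}Bu_r\d r,
\]
where $Y$ is the uncontrolled process. We denote by $m^P(t)$ the law of $X_t$ under $P\in\cA$.

\begin{lemma}\label{stable}
Let Assumption \ref{D} or \ref{S} hold.
\begin{enumerate}[(i)]
\item The map $(t,u)\mapsto C\Lambda_tu$ is continuous on $[0,T]\times\cU$.
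\item If $\Phi\in L^1(\mathbb W;C(\cU\times\cA))$, then $(P',P)\mapsto\int\Phi(\omega_0)(u,P)\,\d P'$ is continuous on $\cA\times\cA$.
\item The map $(t,P)\mapsto C_\#m^P(t)\in\cP_1(H)$ is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $(t,u)\mapsto C\Lambda_t\Pi_nu$ is continuous, since $\Pi_n$ has finite rank. It differs from the map in (i) by at most $\rho\kappa_n$, which proves (i).

Claim (ii) is clear when $\Phi$ is bounded and continuous in $\omega_0$. Such $\Phi$ are dense in $L^1$, and all $P'$ have the same first marginal.

By (i) and (ii), $P\mapsto\E^P\phi(CX_t)$ is continuous for every continuous $\phi$ of linear growth. This gives continuity in $P$ for fixed $t$. Continuity in $t$ is uniform in $P$, by (i) and the $L^1$-continuity of $Y$.
\end{proof}

\begin{lemma}\label{fan}
Let Assumption \ref{D} or \ref{S} hold. Let $\mathsf h(t,x,p,P)$ and $\mathsf g(x,P)$ be continuous for $t<T$, $x\in H$, $|p|\le M$, $P\in\cA$. Suppose they are bounded by $c(1+|x|)$, and $\mathsf h$ is uniformly Lipschitz in $p$. Suppose also that $|C(x_n-x)|\to0$ and $P_n\to P$ imply $\mathsf g(x_n,P_n)\to\mathsf g(x,P)$ and, for each $t$, $\mathsf h(t,x_n,\cdot,P_n)\to\mathsf h(t,x,\cdot,P)$ uniformly. Set
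\[
J(P',P)=\E^{P'}\Big[\int_0^T\sup_{|p|\le M}\{-\la p,u_t\ra-\mathsf h(t,X_t,p,P)\}\,\d t+\mathsf g(X_T,P)\Big].
\]
Then some $P\in\cA$ satisfies $J(P,P)=\inf_{P'\in\cA}J(P',P)$.
\end{lemma}
\begin{proof}
Let $(\pi^i)$ be a sequence of step functions which is dense, in the $L^1$ norm, among measurable maps from $[0,T]$ to $\{|p|\le M\}$. The random variable in the definition of $J$ equals $\sup_i\Phi_i$, where
\[
\Phi_i=\int_0^T\big[-\la\pi^i_t,u_t\ra-\mathsf h(t,X_t,\pi^i_t,P)\big]\d t+\mathsf g(X_T,P).
\]
By Lemma \ref{stable}(i) and dominated convergence, $\Phi_i$ is continuous in $(u,P)$ for a.e.\ $\omega_0$. It is bounded by the integrable function $c(1+\int_0^T|Y_t|\d t+|Y_T|)$. Lemma \ref{stable}(ii), applied to $\max_{i\le N}\Phi_i$, and monotone convergence show that $J$ is jointly lower semicontinuous. By dominated convergence, $J(P',\cdot)$ is continuous.

Thus $\phi(P,P')=J(P,P)-J(P',P)$ is lower semicontinuous in $P$, affine in $P'$, and zero on the diagonal. For such a function on a compact convex set, Ky Fan's inequality \cite{Fan72} provides $P$ with $\phi(P,\cdot)\le0$.
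\end{proof}

\begin{definition}\label{def:mfg}
A pair $(v,m)\in\mathcal V\times\mathcal S$ is a \emph{solution} of \eqref{HJB}--\eqref{FP} if $v$ is a mild solution of \eqref{HJB}, and $m$ is a weak solution of \eqref{LFP} for a bounded Borel $w$ such that, for $\bar m$-a.e.\ $(t,x)$,
\begin{equation}\label{drift}
w(t,x)=-\cH_p(x,p,m(t))\qquad\text{for every }p\in\partial_Bv(t,x).
\end{equation}
\end{definition}

In the setting of \cite{Source} this is the definition used there. If $\cH$ is strictly convex in $p$, then $\cH_p$ is injective in $p$. In that case \eqref{drift} says that $D^Bv$ exists $\bar m$-a.e.\ and that \eqref{FP} holds with the drift $-B\cH_p(x,D^Bv,m(t))$.

\begin{theorem}\label{th:ex}
Let Assumption \ref{D} or Assumption \ref{S} hold. For every $m_0\in\cP_1(H)$, the system \eqref{HJB}--\eqref{FP} has a solution.
\end{theorem}
\begin{proof}
Let $v^P$ be the mild solution of \eqref{HJB} for the flow $m^P$.

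\emph{Degenerate case.} Take $M>M_0$ and $\rho=c_M$. The measures $m^P(t)$ have uniformly bounded first moments. By Lemma \ref{stable}(iii) and Assumption \ref{D}, Lemma \ref{fan} applies to
\[
\mathsf h(t,x,p,P)=\cH(x,p,m^P(t)),\qquad\mathsf g(x,P)=G(x,m^P(T)).
\]
Let $P$ be the measure it provides, and set $m=m^P$ and $v=v^P$. By \eqref{value}, $J(P,P)=\int v(0,\cdot)\,\d m_0$. By \eqref{chain}, this means that
\[
\E^P\int_0^T\big[\bH(t,X_t,u_t)+\ell_M(t,X_t,u_t)\big]\d t=0 .
\]
The integrand is nonnegative, so it vanishes a.e. Where it vanishes, every $p\in\partial_Bv(t,X_t)$ minimizes $\cH(t,X_t,\cdot)+\la\cdot,u_t\ra$ over the ball of radius $M$. Since $|p|<M$, we get $u_t=-\cH_p(t,X_t,p)$ for every such $p$.

Let $p(t,x)$ be a Borel selection of $\partial_Bv$ and set $w(t,x)=-\cH_p(t,x,p(t,x))$. Then $u_t=w(t,X_t)$ a.e., and \eqref{drift} holds $\bar m$-a.e. By Proposition \ref{sup}, $(v,m)$ is a solution.

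\emph{Smoothing case.} Take $\rho>\sup|\cH_p|$ and set $w^P(t,x)=-\cH_p(x,D^Bv^P(t,x),m^P(t))$. By Lemma \ref{stable}(iii) and Theorem \ref{th:HJB}(iv), this function is jointly continuous for $t<T$. Apply Lemma \ref{fan} with $M=1$, $\mathsf h=-\la p,w^P\ra$ and $\mathsf g=0$, so that
\[
J(P',P)=\E^{P'}\int_0^T|u_t-w^P(t,X_t)|\,\d t .
\]
We claim that $\inf J(\cdot,P)=0$. For $\delta>0$, define a controlled process recursively by $u_t=0$ for $t<\delta$ and $u_t=w^P(t,X_{t-\delta})$ for $t\ge\delta$. Fix $t\in(0,T)$. By Lemma \ref{stable}(i), as $\delta\to0$ the laws of $X_t$ are tight and $\E|X_t-X_{t-\delta}|\to0$. Since $w^P(t,\cdot)$ is bounded and continuous, $\E|u_t-w^P(t,X_t)|\to0$. The claim follows by dominated convergence.

Hence $J(P,P)=0$ for the measure $P$ given by Lemma \ref{fan}. By Proposition \ref{sup}, $(v^P,m^P)$ is a solution.
\end{proof}

\section{The MFG System: Uniqueness of Solutions}\label{s6}

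\begin{assumption}\label{mon}
$\cH(x,p,\mu)=\cH^0(x,p)-F(x,\mu)$, where $\cH^0$ is convex in $p$. For all $\mu_1,\mu_2\in\cP_1(H)$,
\[
\mathcal E_F(\mu_1,\mu_2):=\int[F(\cdot,\mu_1)-F(\cdot,\mu_2)]\,\d(\mu_1-\mu_2)\ge0,
\]
and likewise $\mathcal E_G(\mu_1,\mu_2)\ge0$.
\end{assumption}

\begin{theorem}\label{th:un}
Let Assumption \ref{mon} hold, together with Assumption \ref{D} or \ref{S}. The system \eqref{HJB}--\eqref{FP} has exactly one solution in each of the following cases:
\begin{enumerate}[(a)]
\item Assumption \ref{S} holds;
\item $\mathcal E_F(\mu_1,\mu_2)>0$ whenever $\mu_1\ne\mu_2$;
\item $B(U)\subset\Sigma(\Xi)$;
\item for some solution, $D^Bv$ exists for $t<T$ and $\cH^0_p(x,D^Bv(t,x))$ is Lipschitz in $x$, uniformly in $t$.
\end{enumerate}
Without (a)--(d), all solutions have the same $v$, provided that $\mathcal E_F(\mu_1,\mu_2)=0$ implies $F(\cdot,\mu_1)=F(\cdot,\mu_2)$, and that the same implication holds for $G$.
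\end{theorem}
\begin{proof}
Existence is Theorem \ref{th:ex}. Let $(v_i,m_i)$, $i=1,2$, be solutions with drifts $w_i$. Write $F_i=F(x,m_i(t))$, $G_i=G(x,m_i(T))$ and
\[
\Theta_{ij}(t,x)=\max_{p\in\partial_Bv_i(t,x)}\{\cH^0(x,p)+\la p,w_j(t,x)\ra\}.
\]
By Proposition \ref{sup}, $m_j$ is the flow of laws of a controlled process. Applying \eqref{chain} to $v_i$ along this process gives
\begin{equation}\label{ij}
\int G_i\,\d m_j(T)-\int v_i(0,\cdot)\,\d m_0=\int(\Theta_{ij}-F_i)\,\d\bar m_j,\qquad i,j\in\{1,2\}.
\end{equation}
By \eqref{drift} and convexity, $\Theta_{jj}$ is $\bar m_j$-a.e.\ the minimum of $\cH^0(x,\cdot)+\la\cdot,w_j\ra$ over $U$. Hence $\Theta_{ij}\ge\Theta_{jj}$, $\bar m_j$-a.e. Add \eqref{ij} for $(1,2)$ and $(2,1)$, and subtract it for $(1,1)$ and $(2,2)$. We obtain
\[
\int(\Theta_{12}-\Theta_{22})\,\d\bar m_2+\int(\Theta_{21}-\Theta_{11})\,\d\bar m_1+\int_0^T\mathcal E_F(m_1(t),m_2(t))\,\d t+\mathcal E_G(m_1(T),m_2(T))=0 .
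\]
All four terms are nonnegative, so they all vanish.

In case (b), the third term gives $m_1=m_2$. For the other cases we use the first term. It shows that, $\bar m_2$-a.e., every $p\in\partial_Bv_1(t,x)$ minimizes $\cH^0(x,\cdot)+\la\cdot,w_2\ra$, that is, $w_2=-\cH^0_p(x,p)$. Let $p_1$ be a Borel selection of $\partial_Bv_1$. Then $m_1$ and $m_2$ both solve \eqref{LFP} with the drift $w=-\cH^0_p(x,p_1(t,x))$. In cases (a), (c) and (d), Proposition \ref{FPun} gives $m_1=m_2$; in case (d) we take for $(v_1,m_1)$ the solution in the hypothesis. In every case, $v_1=v_2$ by Theorem \ref{th:HJB}(i).

Under the last hypothesis, $F_1=F_2$ for a.e.\ $t$ and $G_1=G_2$. So $v_1$ and $v_2$ are mild solutions of the same equation, and they coincide.
\end{proof}

Case (a) contains \cite[Theorem 6.2]{Source}. Case (d) applies, in particular, whenever the $C^{1,1}$ regularity assumed in \cite{SW} is available and $\cH^0_p$ is Lipschitz.

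\section{Examples from Stochastic Optimal Control}\label{s7}

Suppose each agent controls \eqref{SDE} and minimizes
\[
\E\Big[\int_0^T\big(\tfrac12|u_t|^2+F(X_t,m(t))\big)\d t+G(X_T,m(T))\Big].
\]
Then $\cH=\frac12|p|^2-F$. Parts (ii)--(iv) of Assumption \ref{D} hold if $F$ and $G$ both satisfy the conditions imposed there on $G$. Part (i) holds in the following models, for any admissible noise, including $\Sigma=0$.
\begin{itemize}
\item \emph{Delay equations} in $\R^d$, with a delay in the control given by an $L^2$ kernel. In the usual product space formulation \cite[Ch.~2]{FGS}, $B$ has finite rank, and we take $C=I$.
\item \emph{Vintage capital} with distributed investment. Here $H=U=L^2(0,\bar a)$, $A=-\partial_a-\delta$ with zero boundary value at $a=0$, and $B=I$. The costs depend on the capital profile through a compact operator $C$, such as total output.
\item \emph{Heat equations} on bounded domains of any dimension, with $B=C=I$.
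\end{itemize}

\begin{example}
Let $C$ be injective and satisfy Assumption \ref{D}(i); any compact injective $C$ will do. Take $F(x,\mu)=\int e^{-|C(x-y)|^2}\mu(\d y)$, and let $G$ be independent of $\mu$ and satisfy Assumption \ref{D}(ii). With $\nu=e^{-|z|^2}C_\#(\mu_1-\mu_2)$,
\[
\mathcal E_F(\mu_1,\mu_2)=\sum_{n\ge0}\frac{2^n}{n!}\Big|\int z^{\otimes n}\nu(\d z)\Big|^2 .
\]
If this is zero, all moments of $\nu$ vanish. Because of the Gaussian weight, so does its Fourier transform, and $\mu_1=\mu_2$. By Theorem \ref{th:un}(b), the system has a unique solution, whatever $A$, $\Sigma$, $T$ and $m_0$ are.
\end{example}

The last two examples show the limits of the theorems.

\begin{example}\label{ex:kink}
Let $H=U=\R$, $A=\Sigma=F=0$, $B=C=1$, $G=\cos x$, $m_0=\delta_0$ and $T>1$. Then $v(0,x)=\min_y\{(y-x)^2/(2T)+\cos y\}$. At $x=0$ there are two minimizers $\pm y_*\ne0$, so $v(0,\cdot)$ is not differentiable there. Both straight paths are optimal. By the proof of Theorem \ref{th:ex}, both flows $m(t)=\delta_{\pm y_*t/T}$ give solutions. Thus monotonicity alone does not make $m$ unique in the degenerate case. Note also that staying at $0$ is not optimal, although $0\in\partial v(t,0)$. This is why \eqref{drift} is required for every $p$.
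\end{example}

\begin{example}\label{ex:no}
Let $H=U=\ell^2$, $A=\Sigma=F=0$, $B=C=I$, $m_0=\delta_0$ and $G(x)=-\sup_n(1-1/n)x_n$. Assumption \ref{D} holds except for (i). Since $G(x)>-|x|$ for $x\neq0$, every control has cost greater than $-T/2$. The costs of the constant controls $u=\mathbf e_n$ tend to $-T/2$. So there is no optimal control, and the game has no equilibrium.
\end{example}

\begin{thebibliography}{99}
\bibitem{AB} C.~D. Aliprantis, K.~C. Border, \emph{Infinite Dimensional Analysis}, 3rd ed., Springer, 2006.
\bibitem{CS} P. Cannarsa, C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.
\bibitem{CP} P. Cardaliaguet, A. Porretta, An introduction to mean field game theory, in \emph{Mean Field Games}, Lecture Notes in Math. 2281, Springer, 2020.
\bibitem{CSS} P. Cardaliaguet, B. Seeger, P. Souganidis, Mean field games with common noise and degenerate idiosyncratic noise, arXiv:2207.10209.
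\bibitem{CaS} E. Carlini, F.~J. Silva, A fully discrete semi-Lagrangian scheme for a first order mean field game problem, \emph{SIAM J. Numer. Anal.} 52 (2014).
\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge Univ. Press, 2014.
\bibitem{Di} M. Dieckmann, A restricted superposition principle for (non-)linear Fokker--Planck--Kolmogorov equations on Hilbert spaces, arXiv:2008.02390.
\bibitem{FGS} G. Fabbri, F. Gozzi, A. \'Swi\k{e}ch, \emph{Stochastic Optimal Control in Infinite Dimension}, Springer, 2017.
\bibitem{Fan53} K. Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. USA} 39 (1953).
\bibitem{Fan72} K. Fan, A minimax inequality and applications, in \emph{Inequalities III}, Academic Press, 1972.
\bibitem{FGG} S. Federico, D. Ghilli, F. Gozzi, Linear-quadratic mean field games in Hilbert spaces, \emph{SIAM J. Math. Anal.} (2025).
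\bibitem{FG} S. Federico, F. Gozzi, Verification theorems for stochastic optimal control problems in Hilbert spaces by means of a generalized Dynkin formula, arXiv:1702.05642.
\bibitem{Source} S. Federico, F. Gozzi, A. \'Swi\k{e}ch, On mean field games in infinite dimension, arXiv:2411.14604.
\bibitem{FZ} J.-P. Fouque, Z. Zhang, Mean field game with delay: a toy model, \emph{Risks} 6 (2018).
\bibitem{HMC} M. Huang, P.~E. Caines, R.~P. Malham\'e, Large-population cost-coupled LQG problems with nonuniform agents, \emph{IEEE Trans. Automat. Control} 52 (2007).
\bibitem{La} D. Lacker, Mean field games via controlled martingale problems: existence of Markovian equilibria, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).
\bibitem{LF} H. Liu, D. Firoozi, Infinite-dimensional LQ mean field games with common noise: small and arbitrary finite time horizons, arXiv:2601.13493.
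\bibitem{SW} A. \'Swi\k{e}ch, L. Wessels, Mean field games in Hilbert spaces with degenerate diffusion: a viscosity solution approach, arXiv:2605.12690.
\bibitem{Tr} D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016).
\end{thebibliography}
\end{document}
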